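\documentclass[12pt,oneside]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\fix}{\mathrm{Fix}}
\newcommand{\dense}{\mathrm{Dense}}
\newcommand{\seed}{\mathrm{Seed}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Active Phase by Counting Odometers]{Active Phase for the Stochastic Sandpile on $\mathbb{Z}$\\ by Counting Odometers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{stochastic sandpile, critical density, odometer, first moment method}

\begin{abstract}
We give a short, self-contained proof of the theorem of Hoffman, Hu, Richey and
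Rizzolo that the Stochastic Sandpile Model on $\Z$ has critical density below
one. The proof is a union bound over odometers, and it shows that the critical
density is at most $0.99$.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{sec:intro}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The Stochastic Sandpile Model (SSM), a variant of a model of Manna \cite{Manna},
is one of the standard examples in the study of self-organized criticality
\cite{BTW}. Rolla and Sidoravicius \cite{RS} asked whether the SSM on $\Z$ can
remain active forever at a density below one, when there is room for every
particle to come to rest. Hoffman, Hu, Richey and Rizzolo \cite{HHRR} showed that
it can. The purpose of this paper is to give an elementary proof of their theorem.

Write $\eta_t(x)\in\{0,1,2,\dots\}$ for the number of particles at $x\in\Z$ at
time $t$. A site holding two or more particles \textit{topples} at rate one, which
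means that two of its particles take independent simple random walk steps. The
system \textit{locally fixates} if $\eta_t(x)$ is constant for all large $t$ at
every site $x$. If it does not, it \textit{stays active}.

For i.i.d.\ Poisson starting configurations of mean $\mu$, Rolla and Sidoravicius
\cite{RS} proved that fixation gives way to activity at a critical density
$\mu_c\in[1/4,1]$. Podder and Rolla \cite{PR} raised the lower bound to $1/2$, and
the upper bound of \cite{HHRR} is $1-e^{-2\times10^5}$. Simulations suggest that
$\mu_c\approx0.9489$ \cite{DAMPVZ}. We prove the following.

\begin{theorem}\label{thm:main}
Let $\{\eta_0(x)\}_{x\in\Z}$ be i.i.d., with $\E[\eta_0(0)]\in(0.99,\infty]$ and
$\P(\eta_0(0)\geq2)>0$. Then the SSM started from $\eta_0$ stays active almost
surely. In particular, $\mu_c\leq0.99$.
\end{theorem}

Theorem 1.1 of \cite{HHRR}, as made precise in Section 5 of that paper, is this
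statement with $1-e^{-2\times10^5}$ in place of $0.99$. The hypothesis
$\P(\eta_0(0)\geq2)>0$ is needed for anything to topple at all.

The earlier upper bounds adapt toppling procedures from Activated Random Walk
(ARW). The proof in \cite{HHRR} moves particles one at a time through a system of
blocks, controls the parities of the visit counts inside each block, and iterates
over a sequence of nested intervals. Campailla, Forien and Taggi \cite{CFT} later
obtained $\mu_c<1$ on $\Z^d$ for Poisson starting configurations, through a
stochastic comparison with a variant of ARW. They give the details for $d\geq2$
and refer to \cite{HHRR} for $d=1$. Our argument is confined to $\Z$, but it needs
no toppling procedure, blocks or half-topplings, and it does not use the abelian
property. The only theorems we quote are the ergodic theorem and the law of large
numbers.

Several of the ingredients have appeared before. Summing over the solutions of mass
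balance equations is the method of Basu, Ganguly and Hoffman \cite{BGH}, which is
applied to flows between blocks there and in \cite{HRR,HHRR}. Hoffman, Johnson and
Junge \cite{HJJ} solve such equations for ARW one site at a time, as we do here. A
union bound over final configurations is used in \cite{FG,CFT}, and conditioning on
an overfilled interval is how activity is started in \cite{HHRR}. Asking which of
several sites toppled last is the classical argument for forbidden
subconfigurations; see Dhar \cite{Dhar90,Dhar99}. What we add is the observation
that, for the SSM, the site-by-site count of solutions is essentially critical, so
that one forbidden pair of last topplings is enough to make it decay exponentially.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Setup and outline}
\label{sec:setup}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Sandpile dynamics}

We build the process from stacks of instructions, as in \cite{DF,RS}. Give each
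site $x$ a rate one Poisson clock and a sequence of \textbf{instructions}
$\xi^x_1,\xi^x_2,\dots$, which take the values $0,1,2$ with probabilities
$\frac14,\frac12,\frac14$. All clocks and instructions are independent of each
other and of $\eta_0$. When the clock at $x$ rings, $x$ topples if it holds at
least two particles. Its $k$th toppling sends $\xi^x_k$ particles to $x-1$ and
$2-\xi^x_k$ particles to $x+1$. The number of particles sent to the left by its
first $k$ topplings is
\[
L_x(k):=\xi^x_1+\dots+\xi^x_k .
\]

For each $t$, the sites whose clocks do not ring during $[0,t]$ almost surely cut
$\Z$ into finite pieces that do not affect one another before time $t$. So these
rules define the SSM from any starting configuration. We discard the null event
that two clocks ring together or that some clock rings only finitely often. We
write $\P_\eta$ for the law of the system when $\eta_0$ is a deterministic
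configuration $\eta$.

\subsection{Mass balance}

The \textbf{odometer} $m(x)$ is the total number of times that $x$ topples. Let
$\fix$ be the event that the system locally fixates. On $\fix$ every $m(x)$ is
finite, because a toppling at $x$ changes $\eta_t(x)$. Since the clocks keep
ringing, the final configuration $\eta_\infty$ takes values in $\{0,1\}$.

On $\fix$, define
\[
\ell_x:=L_x(m(x)),\qquad r_x:=2m(x)-\ell_x,\qquad J_x:=r_x-\ell_{x+1}.
\]
Thus $\ell_x$ and $r_x$ count the jumps from $x$ to the left and to the right, and
$J_x$ is the net flow from $x$ to $x+1$. Particles are conserved, so for
$a\leq b$,
\begin{equation}\label{eq:balance}
\sum_{x=a+1}^{b}\bigl(\eta_\infty(x)-\eta_0(x)\bigr)=J_a-J_b .
\end{equation}
A site $a$ sends out $2m(a)$ particles and keeps at most one, so it receives at
most $2m(a)+1$. In particular,
\begin{equation}\label{eq:boundary}
r_a,\ \ell_{a+1}\in\{0,1,\dots,2m(a)+1\}.
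\end{equation}

\subsection{Outline}

Suppose we know the initial and final configurations on an interval, and the number
of jumps in each direction across the edge at its left end. Then we can try to
reconstruct the odometer from left to right. At each site $x$, mass balance dictates
the value of $L_x(m(x))$. Since $L_x$ grows by one per toppling on average, about
one value of $m(x)$ fits. The true odometer obeys one more constraint: two
neighbors cannot both use their last toppling to send two particles to each other.
This costs a constant factor per site, which is enough to pay for a union bound over
all final configurations with few empty sites.

We carry out this count in Section \ref{sec:flows}. In Section \ref{sec:iid} we
deduce Theorem \ref{thm:main}, by showing that fixation would leave a long and
nearly full interval beside an overfilled one. The statement that about one value
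fits is Lemma \ref{lem:site}, which is proved in Section \ref{sec:site}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Last topplings and particle flows}
\label{sec:flows}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For integers $a\in\Z$, $n\geq1$ and $M\geq0$, let $\dense(a,n,M)$ be the event that
$\fix$ occurs and
\[
m(a)\leq M,\qquad m(x)\geq3\ \text{ for } a<x\leq a+n,\qquad
\sum_{x=a+1}^{a+n}\eta_\infty(x)\geq0.99\,n .
\]

\begin{proposition}\label{prop:dense}
For every starting configuration $\eta$ and all such $a,n,M$,
\[
\P_\eta\bigl(\dense(a,n,M)\bigr)\leq2(2M+2)^2e^{-n/1000}.
\]
\end{proposition}

The proof uses two lemmata. Call a word $w\in\{0,1,2\}^n$ \textbf{allowed} if there
is no $x$ with $(w_x,w_{x+1})=(0,2)$. Let $p(w)$ be the probability that $n$
independent instructions spell $w$.

\begin{lemma}\label{lem:last}
Let $n\geq1$.
\begin{enumerate}
\item If $\fix$ occurs and each of the sites $1,\dots,n$ topples, then the word
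$(\xi^1_{m(1)},\dots,\xi^n_{m(n)})$ of last instructions is allowed.
\item The sum $q_n$ of $p(w)$ over all allowed words of length $n$ is at most
$(15/16)^{n-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that the last instructions used at $x$ and $x+1$ are $0$ and $2$. Whichever
of these two sites topples last sends two particles to the other, which never
topples again. This contradicts $\eta_\infty\leq1$ and proves (1).

For (2), let $n\geq2$. A word of length $n$ has its first occurrence of $(0,2)$ in
its last two places exactly when it is an allowed word of length $n-2$ followed by
$0,2$. So, with $q_0=q_1=1$,
\[
q_{n-1}-q_n=\tfrac1{16}\,q_{n-2}\geq\tfrac1{16}\,q_{n-1}.\qedhere
\]
\end{proof}

\begin{lemma}[Single site estimate]\label{lem:site}
For all $x,s\in\Z$,
\[
\sum_{k\geq2}\P\bigl(L_x(k)=s\bigr)\leq\frac{244}{243}.
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:dense}]
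By translating $\eta$ we may take $a=0$. Fix
\begin{itemize}
\item integers $r,\ell\in\{0,\dots,2M+1\}$,
\item a configuration $\sigma\in\{0,1\}^n$ with at most $n/100$ zeros, and
\item an allowed word $w$ of length $n$.
\end{itemize}
Let $A=A(r,\ell,\sigma,w)$ be the event that $\dense(0,n,M)$ occurs with $r_0=r$
and $\ell_1=\ell$, and with $\eta_\infty(x)=\sigma_x$ and $\xi^x_{m(x)}=w_x$ for
$1\leq x\leq n$. By \eqref{eq:boundary} and Lemma \ref{lem:last}(1), these events
cover $\dense(0,n,M)$.

On $A$, equation \eqref{eq:balance} shows that for $1\leq x\leq n$ the flow $J_x$
equals the deterministic number
\[
j_x:=r-\ell+\sum_{y=1}^{x}\bigl(\eta(y)-\sigma_y\bigr),
\]
and therefore $\ell_{x+1}=2m(x)-\ell_x-j_x$. Given integers $k_1,\dots,k_n\geq3$,
define $s_1,\dots,s_n$ by the same recursion:
\[
s_1:=\ell,\qquad s_{x+1}:=2k_x-s_x-j_x .
\]
These numbers are not random, and $s_x$ does not depend on $k_x,\dots,k_n$.

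If $A$ occurs and $m(x)=k_x$ for $1\leq x\leq n$, then $L_x(k_x)=s_x$ and
$\xi^x_{k_x}=w_x$ for each such $x$. By a union bound and the independence of the
instructions,
\begin{align*}
\P_\eta(A)
&\leq\sum_{k_1,\dots,k_n\geq3}\ \prod_{x=1}^n
   \P\bigl(L_x(k_x)=s_x,\ \xi^x_{k_x}=w_x\bigr)\\
&=p(w)\sum_{k_1,\dots,k_n\geq3}\ \prod_{x=1}^n
   \P\bigl(L_x(k_x-1)=s_x-w_x\bigr).
\end{align*}
Only the last factor involves $k_n$, and by Lemma \ref{lem:site} its sum over $k_n$
is at most $244/243$. Summing out $k_{n-1},\dots,k_1$ in turn in the same way gives
\begin{equation}\label{eq:onepiece}
\P_\eta(A)\leq p(w)\,(244/243)^n .
\end{equation}

It remains to count the choices of $\sigma$. If $n$ independent bits each equal zero
with probability $0.01$, then every $\sigma$ with at most $n/100$ zeros has
probability at least $e^{-Hn}$, where
\[
H=0.01\log100+0.99\log\tfrac{100}{99}<0.047+0.01 .
\]
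So there are at most $e^{0.057n}$ choices. Summing \eqref{eq:onepiece} over
$r,\ell,\sigma$ and $w$, and using Lemma \ref{lem:last}(2), we get
\[
\P_\eta\bigl(\dense(0,n,M)\bigr)
\leq(2M+2)^2\,e^{0.057n}\Bigl(1-\frac1{16}\Bigr)^{n-1}\Bigl(1+\frac1{243}\Bigr)^n .
\]
The proposition follows, since $1+t\leq e^t$ and
$0.057-\frac1{16}+\frac1{243}<-\frac1{1000}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Independent starting configurations}
\label{sec:iid}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Proposition \ref{prop:dense} concerns intervals on which every site topples, whereas
the starting configuration in Theorem \ref{thm:main} may have very few sites with
two or more particles. We produce a suitable interval by conditioning on a long run
of such sites. The run may be very unlikely, but this costs nothing, because the
proposition holds for every $\eta$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
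The initial particle counts, clocks and stacks are i.i.d.\ over the sites, and the
construction commutes with translations. Hence $\P(\fix)\in\{0,1\}$, and
$\{m(x)\}_{x\in\Z}$ is stationary and ergodic. Suppose for a contradiction that
$\P(\fix)=1$. Choose an integer $M\geq2$ with $\P(m(0)\leq M)>0$. By the ergodic
theorem,
\[
T:=\min\{n\geq0:\ m(-n)\leq M\}
\]
is finite almost surely. Note that $m(x)\geq3$ for $-T<x\leq0$.

Let $n_0\geq1$ be an integer, put $N:=n_0+2M+1$, and consider the event
\[
\seed:=\{\eta_0(x)\geq2\ \text{ for } 1\leq x\leq2N\},
\]
which has positive probability. On $\seed$, equation \eqref{eq:balance} and
$\eta_\infty\leq1$ give $J_{2N}-J_0\geq2N$, so either $J_{2N}\geq N$ or
$-J_0\geq N$. The reflection $x\mapsto2N+1-x$, with every instruction $\xi$ replaced
by $2-\xi$, exchanges these two events and preserves $\P(\,\cdot\mid\seed)$.
Therefore
\begin{equation}\label{eq:half}
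\P(-J_0\geq N\mid\seed)\geq\tfrac12 .
\end{equation}

Suppose that $-J_0\geq N$. By \eqref{eq:boundary} we have $J_{-T}\geq-(2M+1)$, so
\eqref{eq:balance} gives
\[
\sum_{x=-T+1}^{0}\eta_\infty(x)\ \geq\ n_0+\sum_{x=-T+1}^{0}\eta_0(x).
\]
The left side is at most $T$, so $T\geq n_0$. Moreover, if the sum on the right is
at least $0.99\,T$, then $\dense(-T,T,M)$ occurs. Combining this with
\eqref{eq:half},
\begin{align*}
\frac12\ \leq\ {}&\P\Bigl(\,\sum_{x=-n+1}^{0}\eta_0(x)<0.99\,n
   \ \text{ for some } n\geq n_0\Bigm|\seed\Bigr)\\
&+\sum_{n\geq n_0}\P\bigl(\dense(-n,n,M)\bigm|\seed\bigr).
\end{align*}

The event in the first term is independent of $\seed$. Since
$\E[\eta_0(0)]>0.99$, its probability tends to zero as $n_0\to\infty$ by the strong
law of large numbers. As $\seed$ depends only on $\eta_0$, Proposition
\ref{prop:dense} bounds the second term by
$2(2M+2)^2\sum_{n\geq n_0}e^{-n/1000}$. This also tends to zero, because $M$ does
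not depend on $n_0$. Taking $n_0$ large gives a contradiction, so $\P(\fix)=0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Single site estimate}
\label{sec:site}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{proof}[Proof of Lemma \ref{lem:site}]
The sum vanishes if $s<0$. One instruction has generating function
$\varphi(z)=(1+z)^2/4$, so for $s\geq0$ the sum is the coefficient of $z^s$ in
\[
\sum_{k\geq2}\varphi(z)^k
=\frac1{1-\varphi(z)}-1-\varphi(z)
=\frac1{1-z}+\frac1{3+z}-\frac{5+2z+z^2}4,\qquad|z|<1 .
\]
For $s=0,1,2$ the coefficients are $\frac1{12}$, $\frac7{18}$ and $\frac{85}{108}$.
For $s\geq3$ the coefficient is $1+(-1)^s3^{-s-1}$, which is at most
$1+3^{-5}=\frac{244}{243}$.
\end{proof}

\end{document}
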